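# The sharp Bohr–Pál theorem for complex-valued functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every continuous complex-valued function $f$ on the circle there is a homeomorphism $h$ such that $\widehat{f\circ h}(k)=o(1/|k|)$. This answers a question left open by Lebedev in 1990; even $O(1/|k|)$ was not known. No prescribed faster rate can be attained, and for three real functions even $O(1/|k|)$ can fail. We also determine the moduli of continuity $\omega$ for which every complex function in $\mathrm{Lip}_\omega$ can be brought into $W_2^{1/2}$. This settles Lebedev's endpoint problem for $\mathrm{Lip}_{1/2}$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. A *change of variable* is a homeomorphism of $\mathbb T$ onto itself. The space $W_2^{1/2}$ is defined by $\sum|k||\widehat f(k)|^2<\infty$. A modulus of continuity $\omega$ is continuous, nondecreasing and subadditive, with $\omega(0)=0$. The class $\mathrm{Lip}_\omega$ consists of the functions with $|f(s)-f(t)|\le C\omega(|s-t|)$; for $\omega(\delta)=\delta^\alpha$ we write $\mathrm{Lip}_\alpha$.

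### Previous results

The Bohr–Pál theorem [5, 13] says that every *real* continuous function has a uniformly convergent Fourier series after a change of variable. Saakyan [15] strengthened this to $\widehat{f\circ h}(k)=O(a(|k|))$, for any sufficiently regular positive sequence with $\sum a(n)=\infty$. In particular one can attain $\widehat{f\circ h}(k)=o(1/|k|)$, and also $f\circ h\in W_2^{1/2}$. Either property implies uniform convergence. Olevskiĭ showed that absolute convergence cannot always be attained (see [12]).

For *complex* functions, equivalently for pairs of real functions, the following was known.

* Uniform convergence can be attained, even simultaneously for a compact family (Kahane and Katznelson [6]).
* The best known decay is due to Lebedev [8, Theorem 1]. It is $O(\lambda_{|k|}/|k|)$ for any given $\lambda_n\to\infty$, again for compact families. He asked [8, §1] whether $O(1/|k|)$ or $o(1/|k|)$ can be attained for pairs, and whether $O(1/|k|)$ can be attained for a whole class $\mathrm{Lip}_\omega$.
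* Saakyan's theorem fails for pairs for *some* nonsummable sequence $a$ (Kahane and Katznelson; see [12, Theorem 4.3]).
* If $\limsup_{\delta\to0}\omega(\delta)/\sqrt\delta=\infty$, some complex $f\in\mathrm{Lip}_\omega$ cannot be brought into $W_2^{1/2}$ (Lebedev [9]). No single change of variable brings all of $\mathrm{Lip}_{1/2}$ into $W_2^{1/2}$ [10]. The case of an individual complex function in $\mathrm{Lip}_{1/2}$ is left open in both [9] and [10].

### New results

**Theorem 1.** *For every continuous $f:\mathbb T\to\mathbb C$ there is an orientation-preserving change of variable $h$ such that*
$$\widehat{f\circ h}(k)=o(1/|k|),\qquad |k|\to\infty .$$

Both the rate and the number of real functions are optimal.

**Theorem 2.**

(a) *For every positive sequence $\eta_n\to0$ there is a continuous $f:\mathbb T\to\mathbb C$ such that $\widehat{f\circ h}(k)=O(\eta_{|k|}/|k|)$ fails for every change of variable $h$.*

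(b) *For every $0<\alpha<1/2$ there are three real functions in $\mathrm{Lip}_\alpha$ such that no change of variable gives all three Fourier coefficients $O(1/|k|)$.*

(c) *Unless $\omega(\delta)=O(\delta)$, no change of variable gives all functions in $\mathrm{Lip}_\omega$ Fourier coefficients $O(1/|k|)$.*

Thus the problem has three different answers.

| Number of real functions | Always attainable | Not always attainable |
|---|---|---|
| one | any regular nonsummable rate [15] | a summable rate [12] |
| two | $o(1/n)$ (Theorem 1) | any prescribed faster rate (Theorem 2a) |
| three or more | $O(\lambda_n/n)$, any $\lambda_n\to\infty$ [8] | $O(1/n)$ (Theorem 2b) |

Our last result completes the theorem of [9].

**Theorem 3.** *Every complex $f\in\mathrm{Lip}_\omega$ can be brought into $W_2^{1/2}$ by a change of variable depending on $f$ if and only if*
$$\int_0^1\frac{\omega(\delta)^2}{\delta^2}\,d\delta<\infty,$$
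*in which case $\mathrm{Lip}_\omega\subset W_2^{1/2}$ already. At the endpoint, the function $\sum_{k\ge0}2^{-k/2}e^{i2^kt}\in\mathrm{Lip}_{1/2}$ cannot be brought into $W_2^{1/2}$.*

### Outline of the proof of Theorem 1

We first allow $h$ to jump, provided the jumps of $f\circ h$ have small total size. Jumping over a loop costs nothing, so the curve may be assumed simple. The Riemann map then gives a parametrization whose dyadic increments are square summable (§5).

We refine the dyadic partitions in an order for which the sum of squared increments at step $n$ is $o(1/n)$ (§3). We then place the increments at random times on scale $8^{-n}$ (§4). The bound $o(1/n)$ is exactly what is needed to control exponentially many frequencies. Finally, we fill in the jumps recursively at widely separated scales (§6).

The use of the Riemann map goes back to Pál and Bohr. The special role of the plane for sums of squared chords appears in Besicovitch and Schoenberg [3]. Section 3 uses initial delays, as in packet routing [11], and the rounding argument of Beck and Fiala [2]. Section 4 follows the tradition of random Cantor constructions [16, 4]. Randomness and discrepancy were applied to a different change-of-variable problem by Kozma and Olevskiĭ [7].

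We shall twice use the following form of Parseval's identity. With $\theta_l=\theta+2\pi l/N$,
$$\frac1{2\pi}\int_0^{2\pi}\sum_{l=0}^{N-1}|g(\theta_{l+1})-g(\theta_l)|^2\,d\theta=4N\sum_k|\widehat g(k)|^2\sin^2\frac{\pi k}N. \tag{1}$$

## 2. A scale-invariant seminorm

A *path* is a bounded right-continuous function $g:\mathbb R\to\mathbb C$ that has left limits and is constant near $-\infty$ and near $+\infty$. It *varies only in $J$* if it is constant on each side of the interval $J$. Write $\operatorname{osc}(g,J)=\operatorname{diam}g(J)$ and $\operatorname{osc}g=\operatorname{osc}(g,\mathbb R)$. For real $\xi$, define
$$\int_{(s,t]}e^{-i\xi u}\,dg(u)=e^{-i\xi t}g(t)-e^{-i\xi s}g(s)+i\xi\int_s^te^{-i\xi u}g(u)\,du, \tag{2}$$
$$D_g(\xi)=\sup_{s<t}\Big|\int_{(s,t]}e^{-i\xi u}\,dg(u)\Big|,\qquad \|g\|=\sup_{\xi}D_g(\xi).$$
The integral is additive in the interval and vanishes for constant $g$. We have $D_g\le\operatorname{Var}g$ and
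$$\Big|\int_{(s,t]}e^{-i\xi u}\,dg(u)\Big|\le\big(1+|\xi|(t-s)\big)\operatorname{osc}(g,[s,t]). \tag{3}$$

Let $X$ be the vector space of continuous paths $x$ with $D_x(\xi)\to0$ as $|\xi|\to\infty$. By (3), $\|x\|<\infty$ on $X$. For a closed interval $J$, let $x_J$ be the continuous path that equals $x$ on $J$ and varies only in $J$. The following hold for $x\in X$.

* **(X1)** For $\lambda>0$, replacing $x(t)$ by $x(\lambda t+b)$ replaces $D_x(\xi)$ by $D_x(\xi/\lambda)$. This preserves $X$ and the seminorm.
* **(X2)** We have $D_{x_J}\le D_x$. Moreover $\|x_J\|\to0$ as $|J|\to0$, uniformly in the position of $J$.
* **(X3)** $\|x(\cdot-\lambda)-x\|\to0$ as $\lambda\to0$.
* **(X4)** If $x_n\in X$ vary only in $[0,1]$, converge uniformly to $y$, and are Cauchy for $\|\cdot\|$, then $y\in X$ and $\|x_n-y\|\to0$.

For the limits in (X2) and (X3), use the decay of $D_x$ for large $|\xi|$, and (3) with uniform continuity for bounded $|\xi|$. For (X4), pass to the limit in (2). By (X1) and (X2), $X$ is preserved by continuous nondecreasing piecewise linear substitutions with finitely many pieces.

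**Lemma 4.** *For $x\in X$ there is an increasing piecewise linear homeomorphism $\psi$ of $\mathbb R$ with $\|x\circ\psi\|\le3\operatorname{osc}x$.*

*Proof.* We may assume $\varepsilon=\frac12\operatorname{osc}x>0$. By (X2), cut $x$ into consecutive pieces $1,\dots,N$ of seminorm less than $\varepsilon$. Let $y_i$ be the $i$-th piece rescaled to $[0,1]$. Choose $R\ge1$ so that $D_{y_i}(\xi)<\varepsilon/N$ for all $i$ and all $|\xi|\ge R$. Let $\psi$ give the $i$-th piece the duration $\ell_i=(2R)^{-i}$.

Fix $\xi$. The pieces with $|\xi|\ell_i\ge R$ contribute at most $\varepsilon$ in total to $D_{x\circ\psi}(\xi)$. The first remaining piece contributes at most $\varepsilon$. All later pieces together occupy an interval $J$ with $|\xi||J|\le1$, so by (3) they contribute at most $2\operatorname{osc}x$. ∎

A *traversal* of $[a,b]$ is a nondecreasing right-continuous map $h:\mathbb R\to[a,b]$ that equals $a$ near $-\infty$ and $b$ near $+\infty$. Given a continuous $f:[a,b]\to\mathbb C$, call $h$ *admissible* if
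$$f\circ h=x_h+\sum_i c_i\mathbf 1_{[t_i,\infty)},\qquad x_h\in X,\qquad \sigma(h):=\sum_i|c_i|<\infty,$$
where the $t_i$ are distinct. The $c_i$ are the jumps of $f\circ h$, so the decomposition is unique. We call $\sigma(h)$ the *defect*.

A single jump from $a$ to $b$ is admissible, with defect $|f(b)-f(a)|$. Admissible traversals of adjacent intervals can be concatenated, and their defects add. The next three sections show that the defect can always be made arbitrarily small.

## 3. Scheduling the dyadic refinements

We need the following version of the Beck–Fiala theorem.

**Lemma 5.** *Let $\tau>0$. For $i$ in a finite set and $1\le s\le L$, let $v_{i,s}\in\mathbb R^M$ have nonnegative entries with sum at most $\tau$. Then one can choose $s(i)$ so that, in every coordinate,*
$$\sum_iv_{i,s(i)}\le\frac1L\sum_{i,s}v_{i,s}+2\tau .$$

*Proof.* Start with $z_{i,s}=1/L$. We modify these numbers within $[0,1]$, keeping $\sum_sz_{i,s}=1$ for each $i$. Call a variable *free* if it lies in $(0,1)$; only free variables will be changed. Call a coordinate $u$ *active* if the sum of $v_{i,s}(u)$ over the free variables exceeds $2\tau$.

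Suppose there are $k>0$ free variables. Then fewer than $k/2$ coordinates are active. Each $i$ that has a free variable has at least two, so there are at most $k/2$ such $i$. Hence some nonzero direction in the free variables preserves every sum $\sum_sz_{i,s}$ and every active coordinate of $\sum z_{i,s}v_{i,s}$. Move in this direction until another variable reaches $0$ or $1$, and repeat.

At the end all variables are $0$ or $1$. A coordinate is unchanged while it is active, and afterwards changes by at most $2\tau$ in total. ∎

For $F:[0,1]\to\mathbb C$ and $I=[\alpha,\beta]$, put $a_I=F(\beta)-F(\alpha)$. A dyadic interval of length $2^{-m}$ has *generation* $m$.

**Lemma 6.** *Suppose $\sum_{I\text{ dyadic}}|a_I|^2<\infty$, and let $\varepsilon>0$. There are finite partitions $P_0,P_1,\dots$ of $[0,1]$ into dyadic intervals, and a family $S\subset\bigcup P_n$, with the following properties. Write $L_n=P_n\setminus S$.*

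1. *$P_{n+1}$ is obtained by bisecting some, possibly none, of the members of $L_n$.*
2. *$\sum_{I\in S}|a_I|<\varepsilon$, and the lengths of the members of $L_n$ tend uniformly to $0$.*
3. *There are $q_n>0$ with $nq_n\to0$ such that*
$$\sum_{I\in L_n}\ \sum_{J\in P_m,\ J\subset I}|a_J|^2\le q_n\qquad\text{for all }m\ge n. \tag{4}$$

*Proof.* Let $Q_m$ be the sum of $|a_I|^2$ over generation $m$, and put
$$\delta_j=\sum_{2^j\le m<2^{j+2}}Q_m .$$
Then $\sum\delta_j<\infty$. Choose $m_j\in[2^j,2^{j+1})$ with $Q_{m_j}\le2^{-j}\delta_j$. Choose positive $\tau_j\to0$ so slowly that $\sum\delta_j\tau_j^{-1/2}<\infty$.

*Heavy intervals.* For $I$ of generation $m_j$, let $E_I$ be the sum of $|a_J|^2$ over dyadic $J\subset I$ of generations $m_j,\dots,m_{j+1}$. Then $\sum_IE_I\le\delta_j$. Call $I$ *heavy* if $E_I>2^{-j}\tau_j$, and *light* otherwise. At most $2^j\delta_j/\tau_j$ intervals of generation $m_j$ are heavy. By Cauchy–Schwarz, their increments satisfy
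$$\sum_{I\text{ heavy}}|a_I|\le(2^j\delta_j/\tau_j)^{1/2}Q_{m_j}^{1/2}\le\delta_j\tau_j^{-1/2}.$$
Fix $j_0$ with $\sum_{j\ge j_0}\delta_j\tau_j^{-1/2}<\varepsilon$, and let $P_0$ consist of all intervals of generation $m_{j_0}$. A heavy interval that appears in a partition will never be bisected. These intervals form $S$.

*The schedule.* We proceed in stages $j=j_0,j_0+1,\dots$. Stage $j$ has $2^{j+3}$ steps. At its start, every member of the partition outside $S$ is a light interval of generation $m_j$.

Put $d=m_{j+1}-m_j<2^{j+2}$. Give each of these light intervals $I$ a delay $s(I)\in\{1,\dots,2^{j+2}\}$. At each of the steps $s(I)+1,\dots,s(I)+d$ of the stage, bisect all current pieces of $I$. At the end of the stage the pieces have generation $m_{j+1}$, as required.

To choose the delays, let $v_{I,s}(u)$ be the sum of $|a_J|^2$ over $J\subset I$ of generation $m_j+u-s$ if $0<u-s<d$. Otherwise let it be $0$. Then
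$$\sum_uv_{I,s}(u)\le E_I\le2^{-j}\tau_j,\qquad \sum_{I,s}v_{I,s}(u)\le\sum_IE_I\le\delta_j .$$
By Lemma 5 we can choose the delays so that, after every step of stage $j$, the members $J$ of the partition with generation strictly between $m_j$ and $m_{j+1}$ satisfy
$$\sum|a_J|^2\le2^{-j}(\delta_j+2\tau_j). \tag{5}$$

*Conclusion.* Suppose $P_n$ occurs in stage $j$. Then $n\le2^{j+4}$, and the members of $L_n$ have generation at least $m_j$. This gives property 2. Every $J$ in (4) either has generation $m_i$ for some $i\ge j$, or is counted in (5) for the stage containing $P_m$. So the sum in (4) is at most
$$q_n:=\sum_{i\ge j}2^{-i}\delta_i+\sup_{i\ge j}2^{-i}(\delta_i+2\tau_i)=o(2^{-j}).$$
Hence $nq_n\to0$. ∎

## 4. A random traversal

**Proposition 7.** *Let $F:[0,1]\to\mathbb C$ be continuous, with $\sum_{I\text{ dyadic}}|a_I|^2<\infty$. For every $\varepsilon>0$ there is a traversal, admissible for $F$, with defect less than $\varepsilon$.*

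*Proof.* Take $P_n,S,L_n,q_n$ from Lemma 6. Note that $\#P_n\le2^n\#P_0$.

**Step 1: construction.** Let $U_{n,I}$, for $n\ge0$ and $I\in P_n$, be independent and uniform on $[0,1]$. If $I$ is the $l$-th member of $P_0$ from the left, put $t_{0,I}=3l+U_{0,I}$. If $I\in P_n$ is contained in $I'\in P_{n-1}$, put
$$t_{n,I}=t_{n-1,I'}+8^{-n}(\kappa+U_{n,I}),$$
where $\kappa=4$ if $I$ is the right half of $I'$, and $\kappa=1$ otherwise.

Define the *blocks* $B_{n,I}=[t_{n,I},\,t_{n,I}+8^{-n}]$. The blocks of level $n$ are disjoint and are ordered like the members of $P_n$. Each lies in the interior of its parent block. Their total length tends to $0$.

If $t$ lies outside all blocks of level $n$, let $h(t)$ be the total length of those $I\in P_n$ whose blocks lie to the left of $t$. This value does not depend on $n$. It defines a nondecreasing, locally constant function on an open set of full measure. Extend it to a traversal by right-continuity, and put $g=F\circ h$.

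The map $h$ sends $B_{n,I}$ into $I$, and endpoints to endpoints. For $I\in S$ the blocks $B_{n,I}$ shrink to a point $t_I$, where $h$ jumps across $I$. By property 2 of Lemma 6, $h$ is continuous at all other points. Therefore
$$x=g-\sum_{I\in S}a_I\mathbf 1_{[t_I,\infty)}$$
is continuous. It suffices to prove that $x\in X$ almost surely.

**Step 2: fine scales.** Fix $n$ and $\xi$ with $8^n\le|\xi|\le8^{n+1}$. For $I\in L_n$, write
$$\int_{B_{n,I}}e^{-i\xi t}\,dg(t)=e^{-i\xi t_{n,I}}Z_I .$$
The step functions $F(0)+\sum_{J\in P_m}a_J\mathbf 1_{[t_{m,J},\infty)}$ are uniformly bounded, and agree with $g$ outside the blocks of level $m$. So (2) gives
$$Z_I=\lim_{m\to\infty}\sum_{J\in P_m,\ J\subset I}a_Je^{-i\xi(t_{m,J}-t_{n,I})}.$$
In particular, $Z_I$ depends only on random variables of levels greater than $n$.

For $m=n$ the sum equals $a_I$. The increments $a_J$ are additive under bisection, so the sums for $m-1$ and $m$ differ by at most
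$$|\xi|\,8^{1-m}\sum_{J\in P_m,\,J\subset I}|a_J|\le64\cdot8^{n-m}\,2^{(m-n)/2}\Big(\sum_{J\in P_m,\,J\subset I}|a_J|^2\Big)^{1/2}.$$
Minkowski's inequality and (4) now give the deterministic bound
$$\sum_{I\in L_n}|Z_I|^2\le Cq_n . \tag{6}$$

**Step 3: coarse scales.** For $\mathcal A\subset L_n$, put
$$W=W(n,\xi,\mathcal A)=\sum_{I\in\mathcal A}e^{-i\xi t_{n,I}}Z_I .$$
Condition on all variables of levels greater than $n$, so that the $Z_I$ are fixed. Up to a deterministic constant, $t_{n,I}$ equals $\sum_{m=0}^n8^{-m}U_{m,I(m)}$, where $I(m)$ is the member of $P_m$ containing $I$. For $m<n$,
$$\big|\mathbb E\,e^{-i\xi8^{-m}U_{m,J}}\big|\le\frac{2}{|\xi|8^{-m}}\le\frac14 .$$
By independence and (6), the conditional mean of $W$ has modulus at most
$$4^{-n}\sum_I|Z_I|\le\mu_n:=4^{-n}\big(C\,2^n\,\#P_0\,q_n\big)^{1/2},$$
and $\mu_n\to0$.

Reveal the remaining variables one at a time, in increasing order of level. Revealing $U_{m,J}$ affects only the terms with $I\subset J$. In each such term, the unrevealed levels $m+1,\dots,n-1$ each contribute a factor of modulus at most $1/4$ to the expectation. So the conditional expectation of $W$ changes by at most
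$$d_{m,J}=8\cdot4^{m-n}\sum_{I\in L_n,\ I\subset J}|Z_I| .$$
This sum has at most $2^{n-m}$ terms. Hence
$$\sum_{m,J}d_{m,J}^2\le64\sum_{m\le n}8^{m-n}\sum_{I\in L_n}|Z_I|^2\le C'q_n .$$
Apply the Azuma–Hoeffding inequality to the real and imaginary parts, and remove the conditioning. With an absolute constant $c>0$, we obtain
$$\mathbb P\big(|W|>\mu_n+\lambda\big)\le4\exp(-c\lambda^2/q_n),\qquad\lambda>0. \tag{7}$$

Let $\Xi_n=\{\xi\in16^{-n}\mathbb Z:8^n\le|\xi|\le8^{n+1}\}$. Let $M_n$ be the maximum of $|W(n,\xi,\mathcal A)|$ over $\xi\in\Xi_n$ and over all runs $\mathcal A$ of consecutive members of $L_n$, including the empty run. There are $O(2^{9n})$ such choices. Since $nq_n\to0$,
$$\sum_n2^{9n}\exp(-c\lambda^2/q_n)<\infty\qquad\text{for every }\lambda>0.$$
By (7) and the Borel–Cantelli lemma, $M_n\to0$ almost surely. Fix such an outcome.

**Step 4: all intervals and frequencies.** Put
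$$x_n=g-\sum_{I\in S\cap P_n}a_I\mathbf 1_{[t_I,\infty)}.$$
This path is locally constant outside the blocks $B_{n,I}$ with $I\in L_n$. On each of these blocks it differs from $g$ by a constant. Any interval contains a run of these blocks and meets at most two others. By (3), each of those two contributes at most $9\operatorname{osc}(F,I)$. Using also $D_{x-x_n}\le\operatorname{Var}(x-x_n)$, we get for $\xi\in\Xi_n$
$$D_x(\xi)\le M_n+18\max_{I\in L_n}\operatorname{osc}(F,I)+\sum_{I\in S\setminus P_n}|a_I|.$$
The right side tends to $0$.

Finally, $x$ is bounded and varies only in a bounded interval. For $s,t$ in that interval, the $\xi$-derivative of (2) for the path $x$ is $O(1+|\xi|)$. So passing from any $\xi$ with $8^n\le|\xi|\le8^{n+1}$ to the nearest point of $\Xi_n$ changes $D_x$ by $O(2^{-n})$. Thus $x\in X$. ∎

## 5. Arbitrary plane curves

This is the only step in the proof of Theorem 1 that requires the curve to be planar. We use two classical facts (see [14, Chapter 2]). Every Jordan arc in the plane is a subarc of a Jordan curve. A conformal map of the disc onto the interior of a Jordan curve extends to a homeomorphism of the closures.

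**Proposition 8.** *Let $f:[a,b]\to\mathbb C$ be continuous, and let $\varepsilon,\rho>0$. There is an admissible traversal $h$ of $[a,b]$ such that $\sigma(h)<\varepsilon$ and all jumps of $h$ are at most $\rho$.*

*Proof.* We can subdivide $[a,b]$ into intervals of length at most $\rho$ and concatenate. So it suffices to obtain arbitrarily small defect. Assume $[a,b]=[0,1]$. If $f(0)=f(1)$, a single jump has defect $0$, so assume $f(0)\ne f(1)$.

*Erasing loops.* Let $\mathcal K$ be the family of closed sets $K\subset[0,1]$ containing $0$ and $1$ such that $f$ takes equal values at the two ends of every gap of $K$. The intersection of a chain in $\mathcal K$ belongs to $\mathcal K$. Indeed, by compactness each gap of the intersection is exhausted by gaps of members of the chain, and $f$ is continuous. By Zorn's lemma there is a minimal $K\in\mathcal K$.

Let $\tilde f$ equal $f$ on $K$ and be constant on the closure of each gap. Then $\tilde f$ is continuous.

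Suppose $\tilde f(s)=\tilde f(t)$ with $s<t$. Moving $s$ left and $t$ right to the nearest points of $K$, we may assume $s,t\in K$. Then $K\setminus(s,t)\in\mathcal K$, so by minimality $\tilde f$ is constant on $[s,t]$. Thus all level sets of $\tilde f$ are points or intervals.

Collapsing the level sets gives $\tilde f=\gamma\circ p$, where $p:[0,1]\to[0,1]$ is continuous, nondecreasing and onto, and $\gamma$ is continuous and injective. Put $r(0)=0$ and $r(y)=\max p^{-1}(y)$ for $y>0$. Then $r$ is nondecreasing, takes values in $K$, and satisfies $r(1)=1$ and $f\circ r=\gamma$.

*The simple arc.* Extend $\gamma$ to a Jordan curve, and let $\Phi(z)=\sum b_kz^k$ map the disc conformally onto its interior. The area of the interior is $\pi\sum k|b_k|^2$, so $F(t)=\Phi(e^{\pm it})$ belongs to $W_2^{1/2}$. For a suitable choice of sign, $F=\gamma\circ\chi$ on an interval $[\alpha,\beta]$, where $\chi:[\alpha,\beta]\to[0,1]$ is an increasing homeomorphism.

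Sum (1) for $F$ over $N=2^m$, and use $\sum_m2^m\sin^2(\pi k2^{-m})\le C|k|$. It follows that, for some $\theta$, the increments of $F$ over the intervals of all the grids $\theta+2\pi2^{-m}\mathbb Z$ are square summable over one period.

Write $[\alpha,\beta]$ as a union of finitely many grid intervals and two arbitrarily short end intervals. Cross each end interval by a single jump. Apply Proposition 7, rescaled, to each grid interval. Concatenation gives a traversal $h_1$ of $[\alpha,\beta]$ that is admissible for $F$ and has defect less than $\varepsilon$.

Let $h$ be the right-continuous version of the nondecreasing function $r\circ\chi\circ h_1$. Since $F\circ h_1$ is right-continuous, $f\circ h=F\circ h_1$. ∎

## 6. Proof of Theorem 1

Fix a continuous $f:[0,1]\to\mathbb C$. We first remove the jumps of a traversal, and then its intervals of constancy.

**Lemma 9.** *Let $\rho,\eta>0$ be such that $\operatorname{osc}(f,A)\le\eta$ for all intervals $A$ with $|A|\le\rho$. Let $h$ be an admissible traversal of $[0,1]$ with jumps at most $\rho$ and with $\sigma(h)\le\eta$. Suppose $h$ varies only in a compact subinterval of $(0,1)$.*

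*For any $\rho'>0$ and $0<\eta'\le\eta$ there is an admissible traversal $h'$, also varying only in a compact subinterval of $(0,1)$, with jumps at most $\rho'$ and*
$$\sigma(h')\le\eta',\qquad\sup|h'-h|\le2\rho,\qquad\|x_{h'}-x_h\|\le22\eta .$$

*Proof.* Select discontinuities $t_1<\dots<t_N$ of $h$ so that all other jumps of $h$ are at most $\rho'$, and the other jumps of $f\circ h$ have total size at most $\eta'/2$. If no selection is needed, take $h'=h$.

By Proposition 8, the interval $[h(t_i-),h(t_i)]$ has an admissible traversal $h_i$ with jumps at most $\rho'$ and defect at most $\eta'/(2N)$. Its continuous part $x_i=x_{h_i}$ has oscillation at most $2\eta$. By Lemma 4 and (X1), we may assume that $\|x_i\|\le6\eta$ and that $h_i$ varies only in a compact subinterval of $(0,1)$.

The functions $Y_i(\xi)=\int_{\mathbb R}e^{-i\xi t}\,dx_i(t)$ are continuous and tend to $0$ at infinity. Also
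$$\sum_i|Y_i(0)|\le\sigma(h)+\sum_i\sigma(h_i)\le2\eta.$$
Choose $R>1$ such that, for all $i$,
$$|Y_i(\xi)|\le|Y_i(0)|+\eta/N\qquad\text{unless }R^{-1}<|\xi|<R. \tag{8}$$

For small $\lambda>0$, insert a pause of length $\lambda$ at each $t_i$. Precisely, put $s_i=t_i+(i-1)\lambda$. Let $p_\lambda$ be the continuous function that equals $t_i$ on $[s_i,s_i+\lambda]$ and has slope $1$ elsewhere. Put $\lambda_i=\lambda R^{-2i}$ and define
$$h'(t)=\begin{cases}h_i\big((t-s_i)/\lambda_i\big),&t\in[s_i,s_i+\lambda],\\ h(p_\lambda(t)),&\text{outside the pauses.}\end{cases}$$
This is an admissible traversal with jumps at most $\rho'$ and defect at most $\eta'$. Its continuous part is
$$x_{h'}=x_h\circ p_\lambda+\sum_iy_i,\qquad y_i(t)=x_i\big((t-s_i)/\lambda_i\big)-x_i(0).$$

The jumps of $h$ are at most $\rho$, so its oscillation on all sufficiently short intervals is at most $2\rho$. Since $|p_\lambda(t)-t|\le N\lambda$, we have $\sup|h'-h|\le2\rho$ for small $\lambda$. For small $\lambda$, the traversal $h'$ also varies only in a compact subinterval of $(0,1)$. Applying (X3) to the $N+1$ pieces of $x_h$, we can further ensure that $\|x_h\circ p_\lambda-x_h\|\le\eta$.

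It remains to estimate $\|\sum y_i\|$. Fix $\xi$ and an interval of integration. The interval partially covers at most two pauses. At most one index satisfies $R^{-1}<|\xi|\lambda_i<R$. These three indices contribute at most $18\eta$ in total. Every other index contributes either $0$ or a term of modulus $|Y_i(\lambda_i\xi)|$, and by (8) these terms sum to at most $3\eta$. Hence $\|\sum y_i\|\le21\eta$. ∎

**Removing the jumps.** Put $\eta_n=2^{-n}$. Choose $0<\rho_n\le2^{-n}$ so that $\operatorname{osc}(f,A)\le\eta_n$ whenever $|A|\le\rho_n$. Start from Proposition 8, rescale time, and apply Lemma 9 repeatedly. We obtain admissible traversals $h_n$, varying only inside $(0,1)$, with jumps at most $\rho_n$ and
$$\sigma(h_n)\le2^{-n},\qquad\sup|h_{n+1}-h_n|\le2\rho_n,\qquad\|x_{h_{n+1}}-x_{h_n}\|\le22\cdot2^{-n}.$$
The $h_n$ converge uniformly to a continuous nondecreasing $h$ with $h(0)=0$ and $h(1)=1$. Since $|f\circ h_n-x_{h_n}|\le2^{-n}$, the paths $x_{h_n}$ converge uniformly to $f\circ h$. By (X4), $f\circ h\in X$.

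**Removing intervals of constancy.** Let $\mathcal M$ be the set of continuous nondecreasing surjections $h:[0,1]\to[0,1]$, extended by constants, such that $f\circ h\in X$. We have just shown that $\mathcal M$ is nonempty. By (X4) it is complete in the metric
$$d(h,h')=\sup|h-h'|+\|f\circ h-f\circ h'\|.$$
For a nondegenerate interval $J\subset[0,1]$ with rational endpoints, let $\mathcal U_J$ be the set of $h\in\mathcal M$ that are not constant on $J$. This set is open. We claim it is dense.

Let $h\notin\mathcal U_J$, and let $[a,b]\supset J$ be the maximal interval of constancy of $h$ in $[0,1]$. Assume $b<1$; otherwise $a>0$ and the argument is symmetric. Fix an interior point $c$ of $J$. For small $\delta>0$, let $\psi$ map $[a,c]$ linearly onto $[a,b]$, map $[c,b+\delta]$ linearly onto $[b,b+\delta]$, and be the identity elsewhere. Then $h\circ\psi\in\mathcal U_J$. By (X1) and (X2),
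$$d(h\circ\psi,h)\le h(b+\delta)-h(b)+2\big\|(f\circ h)_{[b,b+\delta]}\big\|\longrightarrow0\qquad(\delta\to0).$$
This proves the claim. By Baire's theorem, some $h\in\mathcal M$ lies in every $\mathcal U_J$. Such an $h$ is strictly increasing.

**Conclusion.** Regard $f\in C(\mathbb T)$ as a function on $[0,2\pi]$. After rescaling, we have an increasing homeomorphism $h$ of $[0,2\pi]$ such that $g=f\circ h$, extended by constants, belongs to $X$. Since $g(0)=g(2\pi)$, formula (2) gives
$$2\pi|k|\,|\widehat g(k)|\le D_g(k)\longrightarrow0.$$
Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

**(a)** For $\delta>0$ define $\beta(\delta)>0$ by
$$\beta(\delta)^2=\frac1\delta\sum_{k\ne0}\eta_{|k|}^2\min(4k^{-2},\delta^2).$$
Splitting the sum at $|k|=1/\delta$ shows that $\beta(\delta)\to0$ as $\delta\to0$.

For $j\ge1$ let $r_j=4^{-j}$. Choose $\delta_j\in(0,1)$ with $\beta(\delta)\le r_j/j$ for all $\delta\le\delta_j$, and then an integer $N_j>4/(r_j\delta_j)$. The circles $|z-r_j|=r_j$ all pass through $0$. Let $f$ run counterclockwise $N_j$ times around the $j$-th circle, successively for $j=1,2,\dots$. This defines a continuous closed curve. The point $r_j$ has distance at least $r_j/2$ from $f(\mathbb T)$, and the winding number of $f$ about it is at least $N_j$.

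Suppose $g=f\circ h$ satisfies $|\widehat g(k)|\le C\eta_{|k|}/|k|$ for $k\neq0$. Put $g_\delta(t)=\delta^{-1}\int_0^\delta g(t+s)\,ds$. For $0<\delta<1$ and every $t$, Jensen's inequality and Parseval's identity give
$$\begin{aligned}\operatorname{dist}\big(g_\delta(t),f(\mathbb T)\big)^2&\le\frac1\delta\int_0^\delta|g(t+s)-g_\delta(t)|^2\,ds\\&\le\frac1{\delta^2}\int_{-\delta}^\delta\int_{\mathbb T}|g(y+u)-g(y)|^2\,dy\,du\le4\pi C^2\beta(\delta)^2 .\end{aligned}$$
So for large $j$, all curves $g_\delta$ with $\delta\le\delta_j$ stay at distance at least $r_j/4$ from $r_j$. They form a homotopy from $g$ to $g_{\delta_j}$. Hence $g_{\delta_j}$ has winding number at least $N_j$ in absolute value about $r_j$, and its length is at least $2\pi N_jr_j/4$.

On the other hand $|g_{\delta_j}'|\le1/\delta_j$, so this length is at most $2\pi/\delta_j$. This contradicts the choice of $N_j$.

**(b)** We may assume $1/3<\alpha<1/2$. Assouad's generalized Koch curves [1, §4] provide $\gamma:[0,1]\to\mathbb R^3$ and $c,C>0$ with
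$$c|s-t|^\alpha\le|\gamma(s)-\gamma(t)|\le C|s-t|^\alpha .$$
Extend $\gamma$ linearly on $[1,2\pi]$ to a closed curve $f:\mathbb T\to\mathbb R^3$ of class $\mathrm{Lip}_\alpha$.

Suppose the three components of $g=f\circ h$ have coefficients $O(1/|k|)$. Then the right side of (1) is bounded in $N$. So for each $N$ there is $\theta$ with $\sum_l|g(\theta_{l+1})-g(\theta_l)|^2\le C'$.

The points $h(\theta_l)$ divide $\mathbb T$ into arcs of maximal length $\mu_N\to0$. The arcs inside $[0,1]$ contribute at least $c^2\mu_N^{2\alpha-1}(1-2\mu_N)$ to the same sum. This tends to infinity, a contradiction.

**(c)** Subadditivity gives $\omega(y)/y\le2\omega(x)/x$ for $0<x\le y$. So the hypothesis implies $\delta/\omega(\delta)\to0$.

Suppose that $h$ works for all of $\mathrm{Lip}_\omega$, and put $e_k=e^{-ikh^{-1}}$. Apply the uniform boundedness principle in the Banach space $\mathrm{Lip}_\omega$. For $f\in C^1(\mathbb T)$ it gives
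$$\Big|\int_{\mathbb T}e_kf'\,dy\Big|=2\pi\big|k\,\widehat{f\circ h}(k)\big|\le C\|f\|_{\mathrm{Lip}_\omega}.$$
Take $u(y)=\overline{e_k(y+\delta)-e_k(y)}$ and $f(y)=\int_{y-\delta}^yu$. Then $|f|\le2\delta$ and $|f'|\le4$. Hence $\|f\|_{\mathrm{Lip}_\omega}\le C\delta/\omega(\delta)$ for $0<\delta<1$. Also $\int e_kf'=-\int|u|^2$. Therefore
$$\int_{\mathbb T}|e_k(y+\delta)-e_k(y)|^2\,dy\le C\frac{\delta}{\omega(\delta)}\qquad\text{for all }k.$$
Average over $k=1,\dots,N$ and let $N\to\infty$. Since $h^{-1}(y+\delta)\ne h^{-1}(y)$ in $\mathbb T$, the averaged integrand tends boundedly to $2$. Thus $4\pi\le C\delta/\omega(\delta)$, which is false for small $\delta$. ∎

## 8. Proof of Theorem 3

As in [8, 9], the obstruction is signed area. We measure it on inscribed polygons.

**Lemma 10.** *Let $b\ge2$ be an integer, and let $0\le d_k\le1$ with $\sum d_k^2=\infty$. Then no change of variable brings*
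$$f(t)=\sum_{k\ge0}d_kb^{-k/2}e^{ib^kt}$$
*into $W_2^{1/2}$.*

*Proof.* For a partition $\Pi=\{t_0<\dots<t_N=t_0+2\pi\}$, put $\Delta_l=t_{l+1}-t_l$ and
$$A(\Pi)=\operatorname{Im}\sum_l\overline{f(t_l)}\big(f(t_{l+1})-f(t_l)\big).$$
We claim that, uniformly in $\Pi$,
$$A(\Pi)=\sum_l\Delta_l\sum_{k:\ b^k\Delta_l\le1}d_k^2+O(1). \tag{9}$$

Take an interval $[s,t]$ of length $\Delta$. Put $n_k=b^k$, $y_k=\min(1,n_k\Delta)$, and
$$R_{km}=\int_s^t\big(e^{-in_ku}-e^{-in_ks}\big)\,d\big(e^{in_mu}\big).$$
For $k\ne m$ we have $|R_{km}|\le6y_ky_m$. This is immediate if $n_m\Delta\le1$, and follows after integration by parts if $n_k\Delta\le1$. In the remaining case, integrate explicitly and use $n_m/|n_m-n_k|\le2$. On the diagonal,
$$R_{kk}=in_k\Delta-(e^{in_k\Delta}-1)=in_k\Delta\,\mathbf 1_{\{n_k\Delta>1\}}+O(y_k^2).$$
Since $\sum_kn_k^{-1/2}y_k\le C\sqrt\Delta$, the partial sums $f_K$ of $f$ satisfy, uniformly in $K$,
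$$\int_s^t\overline{f_K}\,df_K-\overline{f_K(s)}\big(f_K(t)-f_K(s)\big)=i\Delta\sum_{k\le K,\ n_k\Delta>1}d_k^2+O(\Delta).$$
Sum over the intervals of $\Pi$, use $\int_{\mathbb T}\overline{f_K}\,df_K=2\pi i\sum_{k\le K}d_k^2$, and let $K\to\infty$. This proves (9). In particular, $A(\Pi)\to\infty$ uniformly as the mesh of $\Pi$ tends to $0$.

Now suppose $g=f\circ h\in W_2^{1/2}$. Composing with a reflection if necessary, assume that $h$ preserves orientation. Let $\Pi_{N,\theta}$ consist of the points $h(\theta+2\pi l/N)$. Its mesh tends to $0$ uniformly in $\theta$. But Parseval's identity gives
$$\frac1{2\pi}\int_0^{2\pi}A(\Pi_{N,\theta})\,d\theta=N\sum_k|\widehat g(k)|^2\sin\frac{2\pi k}N\le2\pi\sum_k|k||\widehat g(k)|^2,$$
a contradiction. ∎

*Proof of Theorem 3.* The square of the $W_2^{1/2}$ seminorm is comparable to
$$\int_0^{2\pi}\delta^{-2}\|f(\cdot+\delta)-f\|_{L^2}^2\,d\delta$$
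(see [9]). So convergence of the integral in the theorem gives $\mathrm{Lip}_\omega\subset W_2^{1/2}$.

Suppose the integral diverges. For $k\geq 0$ put $w_k=\min\big(1,2^{k/2}\omega(2^{-k})\big)$. Then $\sum w_k^2=\infty$. Monotonicity and subadditivity of $\omega$ give $w_k\le2^{|k-l|/2}w_l$. Let
$$\Lambda=\{k:\ w_m\le2^{|m-k|/4}w_k\text{ for all }m\}.$$
For each $l$, an index $k$ maximizing $2^{-|k-l|/4}w_k$ belongs to $\Lambda$ and satisfies $w_l\le2^{-|k-l|/4}w_k$. Hence $\sum_lw_l^2\le C\sum_{k\in\Lambda}w_k^2$, so the latter sum diverges. By Lemma 10,
$$f(t)=\sum_{k\in\Lambda}w_k2^{-k/2}e^{i2^kt}$$
cannot be brought into $W_2^{1/2}$.

It remains to check that $f\in\mathrm{Lip}_\omega$. For $|s-t|\le2^{-l}$,
$$|f(s)-f(t)|\le2\cdot2^{-l/2}\sum_{k\in\Lambda}2^{-|k-l|/2}w_k .$$
Consider separately the indices $k\ge l$ and $k<l$ in $\Lambda$. In either group, if it is nonempty, let $k_0$ be the index nearest to $l$. Since $w_k\le2^{|k-k_0|/4}w_{k_0}$, that group contributes at most $C2^{-|k_0-l|/2}w_{k_0}\le Cw_l$ to the sum. Thus $|f(s)-f(t)|\le C\omega(2^{-l})$, and $f\in\mathrm{Lip}_\omega$.

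For $\omega(\delta)=\sqrt\delta$ all $w_k$ equal $1$, which gives the stated endpoint example. ∎

**Remark.** Let $F(t)=\sum_{k\ge0}5^{-k/2}\cos5^kt$, a real function in $\mathrm{Lip}_{1/2}$. Then
$$F(t)+iF(t-\pi/2)=\sum_{k\ge0}5^{-k/2}e^{i5^kt}.$$
By Lemma 10, no change of variable brings both $F$ and this translate into $W_2^{1/2}$. Thus Problems 1 and 2 of [10, §5] both have negative answers.
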